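\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\EB}{\mathcal{E}^+_{B,s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Euclidean Hausdorff Measure of Self-Affine Sets\\ and Mixed Densities
\footnotetext{Math Subject Classifications. 28A78, 28A80.}
\footnotetext{Keywords. Self-affine sets, Hausdorff measure, affinity dimension, Beurling density, Bedford--McMullen carpets.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

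\begin{abstract}
Let $K$ be the self-affine set generated by a real expanding matrix $B$ and a digit set with at most $\lvert\det B\rvert$ elements, and let $s$ be its affinity dimension. We prove that the Euclidean Hausdorff measure $\Hs(K)$ is the reciprocal of an explicit upper density of the measure counting the digit expansions. No separation condition is needed. The only hypothesis is that $B$ has no non-trivial Jordan block at one critical modulus. It holds for every diagonalizable matrix and cannot be omitted. The formulas of Fu and Gabardo for tiles and for self-similar sets are the two extreme cases of ours. We also decide when $\Hs(K)>0$, in any dimension, and evaluate $\Hs(K)$ for a class of Bedford--McMullen carpets with $1<s<2$.
\end{abstract}

\section{Introduction}

Throughout, $B\in M_n(\R)$ is \emph{expanding}, that is, its spectrum lies outside the closed unit disc. The \emph{digit set} $\D\subset\R^n$ contains $0$ and has $m$ elements, where $2\le m\le\lvert\det B\rvert$. The maps $f_d(x)=B^{-1}(x+d)$, $d\in\D$, have a compact attractor $K=K(B,\D)$, the \emph{self-affine set} of the pair $(B,\D)$. It carries a unique probability measure $\sigma$ with $\sigma=m^{-1}\sum_d(f_d)_*\sigma$ (see \cite{H}). The expansions in base $B$ are counted by the measures
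\begin{equation}\label{mu}
\mu_k=\sum_{d_0,\dots,d_{k-1}\in\D}\delta_{d_0+Bd_1+\dots+B^{k-1}d_{k-1}},\qquad \mu=\lim_{k\to\infty}\mu_k ,
\end{equation}
where the limit is increasing because $0\in\D$.

Fu and Gabardo showed that, in two situations, the size of $K$ can be read from the growth of $\mu$. Write
$$D^+(\mu)=\lim_{r\to\infty}\sup_I\frac{\mu(I)}{|I|},\qquad
\mathcal{E}_s^+(\mu)=\lim_{r\to\infty}\sup_U\frac{\mu(U)}{(\diam U)^s}.$$
Here $I$ runs over the coordinate cubes of side at least $r$, $U$ runs over the compact convex sets of diameter at least $r$, and $|\cdot|$ is Lebesgue measure. We agree that $\infty^{-1}=0$.

\begin{theorem}[\cite{FG}]\label{tFG}
\begin{enumerate}[(a)]
\item If $m=\lvert\det B\rvert$, then $|K|=(D^+(\mu))^{-1}$.
\item If $B$ is a similarity of ratio $\rho$ and $s=\log m/\log\rho$, then $\Hs(K)=(\mathcal{E}_s^+(\mu))^{-1}$.
\end{enumerate}
\end{theorem}

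Fu, Gabardo and Qiu \cite{FGQ} extended (b) to all expanding matrices by changing the measure. They replace the Euclidean norm with the pseudo norm of He and Lau \cite{HL}, which $B$ multiplies by a constant, and they compute the resulting pseudo Hausdorff measure. This does not give the ordinary Hausdorff measure, and in general even the two dimensions differ.

For the ordinary Hausdorff measure, the results we know of decide whether it is zero, finite or infinite. Carpets and sponges are treated in \cite{M,P,QW}. Kempton \cite{K1} related the measure of slices to bounded densities of projections. For dominated planar systems, positivity at the affinity dimension $s$ was characterized by B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} when $s<1$ and by B\'ar\'any \cite{Ba} when $1<s\le2$. This leaves the following problem.

\medskip
{\bf Question.} What is the value of the Euclidean Hausdorff measure $\Hs(K(B,\D))$ when $m<\lvert\det B\rvert$ and $B$ is not a similarity?
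\medskip

Let $\rho_1\le\dots\le\rho_n$ be the moduli of the eigenvalues of $B$, and set $\rho_{n+1}=\infty$. The \emph{affinity dimension} \cite{F88} of the pair is the number $s\in(0,n]$ determined by
$$m=\rho_1\cdots\rho_i\,\rho_{i+1}^{\,s-i},\qquad i=\lceil s\rceil-1 .$$
If $s$ is an integer and $\rho_s<\rho_{s+1}$, fix any $\rho\in(\rho_s,\rho_{s+1})$. Otherwise put $\rho=\rho_{\lceil s\rceil}$. We decompose
$$\R^n=X\oplus Y\oplus Z$$
into the $B$-invariant subspaces belonging to the eigenvalues of modulus less than, equal to and greater than $\rho$. They need not be orthogonal, and some may be trivial. We write $v=v_X+v_Y+v_Z$ and put
$$V=X\oplus Y,\qquad Pv=v_X+v_Y,\qquad p=\dim X,\qquad R=\rho^{-1}B|_Y .$$
From now on, $|E|$ is the $p$-dimensional Lebesgue measure of $E\subset X$, and cubes in $X$ refer to a fixed orthonormal basis. Lebesgue measure on a trivial space is the unit mass.

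The density we need behaves like $D^+$ along $X$, behaves like $\mathcal{E}_s^+$ along $Y$, and ignores $Z$.

\begin{definition}\label{def}
For a compact set $U\subset V$ and $y\in Y$, let $\phi_U(y)=|\{x\in X:x+y\in U\}|$. For a positive Borel measure $\nu$ on $\R^n$, a Borel set $E\subset X$ and $j\in\mathbb{Z}$, let
$$J_j(\nu;E,U)=\int\chi_E(v_X)\,\phi_U(R^jv_Y)\,d\nu(v).$$
The \emph{upper mixed density} of $\nu$ is
$$\EB(\nu)=\lim_{r\to\infty}\ \sup_{I,U,j}\ \frac{J_j(\nu;I,U)}{|I|\,(\diam U)^s},$$
the supremum being over the cubes $I\subset X$ of side at least $r$, the compact convex sets $U\subset V$ of diameter at least $r$, and $j\in\mathbb{Z}$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $B|_Y$ is diagonalizable over $\mathbb{C}$. Then $\EB(\mu)\in(0,\infty]$ and
$$\Hs(K)=\big(\EB(\mu)\big)^{-1}.$$
More precisely, $\Hs(K\cap E)=(\EB(\mu))^{-1}\sigma(E)$ for every Borel set $E\subset\R^n$.
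\end{theorem}

Both parts of Theorem \ref{tFG} are special cases. If $m=\lvert\det B\rvert$, then $X=\R^n$ and the hypothesis is empty. The isodiametric inequality gives $\EB(\mu)=c_nD^+(\mu)$, where $c_n$ is the volume of a ball of diameter one, and $c_n\mathcal{H}^n$ is Lebesgue measure. If $B$ is a similarity and $m<\lvert\det B\rvert$, then $Y=\R^n$, $\phi_U=\chi_U$ and $R$ is orthogonal, so $\EB(\mu)=\mathcal{E}_s^+(\mu)$.

The theorem applies to every diagonalizable $B$, and it allows arbitrary Jordan blocks in $X$ and $Z$. Example \ref{jordan} shows that it can fail when there is a Jordan block in $Y$, and we offer no substitute formula in that case.

We also determine when the measure is positive. A measure is \emph{translation-bounded} if the masses it gives to balls of radius one are bounded.

\begin{theorem}\label{crit}
Under the hypothesis of Theorem \ref{main}, the following are equivalent.
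\begin{enumerate}[(i)]
\item $\Hs(K)>0$.
\item $\EB(\mu)<\infty$.
\item $P_*\mu$ is translation-bounded, and the image of $\sigma$ under $v\mapsto v_X$ is absolutely continuous with bounded density.
\item There is a constant $C$ such that $\sigma(U)\le C(\diam U)^s$ for all Borel sets $U$.
\end{enumerate}
\end{theorem}

For $n=2$, $\rho_1<\rho_2$ and $s>1$, the equivalence of (i) and (iv) is contained in \cite{Ba}. That paper also gives a bounded density criterion under a separation hypothesis. Theorem \ref{crit} holds for every $n$, but unlike \cite{Ba} it concerns maps with a common linear part.

The proof of Theorem \ref{tFG}(b) uses the fact that the maps $f_d$ preserve the ratio $\sigma(U)/(\diam U)^s$ when the open set condition holds. This is false for general $B$. Instead we compute the upper convex density of $\sigma$ at a typical point. The main step is to show that, when $\EB(\mu)<\infty$, \emph{every} blow-up of $P_*\sigma$ at such a point is invariant under translations along $X$. Product structures of this kind were found for planar self-affine sets and measures by Bandt and K\"aenm\"aki \cite{BK} and by Kempton \cite{K2}. Here no exceptional scales can be allowed and the projected density is merely bounded. We handle both difficulties with a square function estimate.

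Section 2 fixes notation and contains two covering lemmas. Section 3 expresses the mixed density of $\mu$ in terms of $\sigma$. Theorems \ref{main} and \ref{crit} are proved in Section 4. In Section 5 we evaluate the formula for a class of carpets.

\section{Preliminaries}

Except in Example \ref{jordan}, we assume that $B|_Y$ is diagonalizable over $\mathbb{C}$. We write $X(r)$, $Y(r)$, $V(r)$ for the closed balls of radius $r$ about $0$ in these spaces, and $F_X,F_Y,F_Z$ for the three projections of a set $F$. The letter $C$ stands for constants that do not depend on the scale, point or word under consideration.

Put $t=s-p\ge0$, $S=\rho^{-1}B|_X$ and $\Delta=\lvert\det(B|_X)\rvert$, with $\Delta=1$ if $p=0$. The choice of $\rho$ gives
\begin{equation}\label{det}
m=\Delta\rho^t,\qquad \lvert\det S\rvert=\Delta\rho^{-p}=m\rho^{-s}.
\end{equation}
There is also $\theta\in(0,1)$ such that, for $k\ge0$ and $j\in\mathbb{Z}$,
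\begin{equation}\label{norms}
\|S^k\|\le C\theta^k,\qquad \|R^j\|\le C,\qquad \|B^{-k}|_Z\|\le C\theta^k\rho^{-k}.
\end{equation}
Since $R$ is conjugate to an orthogonal map, each $R^j$ is a limit point of the sequence $(R^{-k})_{k\ge1}$.

For a word $w=w_1\cdots w_k\in\D^k$, let $d_w=\sum_iB^{k-i}w_i$ and $f_w=f_{w_1}\circ\dots\circ f_{w_k}$. Then $f_w(v)=B^{-k}(v+d_w)$, $\mu_k=\sum_w\delta_{d_w}$, and
\begin{equation}\label{inv}
\sigma=m^{-k}\sum_{w\in\D^k}(f_w)_*\sigma,\qquad \mu_k*\sigma=m^k(B^k)_*\sigma .
\end{equation}
Let $\mathbb{P}$ be the uniform product measure on $\D^{\mathbb{N}}$, let $T$ be the shift, and let $\Pi(\omega)=\sum_{i\ge1}B^{-i}\omega_i$. Then $\sigma=\Pi_*\mathbb{P}$ and $\Pi(\omega)=f_{\omega|k}(\Pi(T^k\omega))$, where $\omega|k=\omega_1\cdots\omega_k$. By inner regularity, a property that holds at $\Pi(\omega)$ for $\mathbb{P}$-almost every $\omega$ holds $\sigma$-almost everywhere.

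The first lemma is Falconer's covering argument \cite{F88}.

\begin{lemma}\label{cover}
We have $\Hs(K\cap E)\le C\sigma(E)$ for every Borel set $E$.
\end{lemma}

\begin{proof}
Divide $X$ into cubes of side $\rho^{-k}$. Those that meet $B^{-k}K_X$ lie in $B^{-k}(K_X+S^kX(\sqrt p))$. By (\ref{norms}), there are at most $C\Delta^{-k}\rho^{kp}$ of them. The sets $B^{-k}K_Y$ and $B^{-k}K_Z$ have diameter at most $C\rho^{-k}$. So, for $w\in\D^k$, the set $f_w(K)$ has a cover by sets $U_i$ of diameter at most $C\rho^{-k}$ with
$$\sum_i(\diam U_i)^s\le C\Delta^{-k}\rho^{kp}\rho^{-ks}=Cm^{-k}.$$
Given $\eps>0$, cover $\Pi^{-1}(E)$ by disjoint cylinders, all as long as we please, of total measure at most $\sigma(E)+\eps$. Summing the estimate over these cylinders proves the lemma.
\end{proof}

We use the Vitali covering theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.10]{F}}]\label{vitali}
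Let $F$ be $\Hs$-measurable. Let $\mathcal{V}$ be a family of closed sets such that each point of $F$ lies in members of $\mathcal{V}$ of arbitrarily small positive diameter. Then there are countably many disjoint sets $U_i\in\mathcal{V}$ such that either $\sum(\diam U_i)^s=\infty$ or $\Hs(F\setminus\bigcup U_i)=0$.
\end{theorem}

Define the upper convex density of $\sigma$ at $z$ by
$$D_c^s(\sigma,z)=\lim_{r\to0}\sup\Big\{\frac{\sigma(U)}{(\diam U)^s}:\ U\text{ compact},\ z\in U,\ 0<\diam U\le r\Big\}.$$

\begin{lemma}\label{dens}
Let $0<\lambda<\infty$ and let $E$ be a Borel set.
\begin{enumerate}[(a)]
\item If $D_c^s(\sigma,z)<\lambda$ for $\sigma$-a.e.\ $z$, then $\Hs(K\cap E)\ge\sigma(E)/\lambda$.
\item If $D_c^s(\sigma,z)>\lambda$ for $\sigma$-a.e.\ $z$, then $\Hs(K\cap E)\le\sigma(E)/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E_i$ be the set of $z\in K\cap E$ such that $\sigma(U)\le\lambda(\diam U)^s$ for all compact $U\ni z$ with $\diam U\le1/i$. Covering $E_i$ by small closed sets shows that its outer $\sigma$-measure is at most $\lambda\Hs(K\cap E)$. The sets $E_i$ increase and exhaust $\sigma$-almost all of $E$, so (a) follows.

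(b) Let $O\supset E$ be open and let $\delta>0$. Let $\mathcal{V}$ consist of the compact sets $U\subset O$ with $0<\diam U<\delta$ and $\sigma(U)\ge\lambda(\diam U)^s$. By Lemma \ref{cover}, Theorem \ref{vitali} applies to $K\cap E$ with an $\Hs$-null set removed. Disjoint members of $\mathcal{V}$ satisfy $\sum(\diam U_i)^s\le\sigma(O)/\lambda$. Hence $\Hs_\delta(K\cap E)\le\sigma(O)/\lambda$. Now let $\delta\to0$ and take the infimum over $O$.
\end{proof}

\section{The mixed density and the invariant measure}

In this section we pass from $\mu$ to $\sigma$, adapting the convolution argument of \cite[Section 4]{FG}. Let
\begin{equation}\label{Theta}
\Theta=\sup_{E,U,j}\frac{J_j(\sigma;E,U)}{|E|\,(\diam U)^s}.
\end{equation}
The supremum is over the compact sets $E\subset X$ with $|E|>0$, the compact convex sets $U\subset V$ of positive diameter, and $j\in\mathbb{Z}$. Taking $E$ and $U$ to be large balls shows that $\Theta>0$. If $\Theta<\infty$, then by regularity
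\begin{equation}\label{Thineq}
J_j(\sigma;E,U)\le\Theta\,|E|\,(\diam U)^s\quad\text{for every Borel set }E\subset X.
\end{equation}

\begin{theorem}\label{equal}
$\EB(\mu)=\Theta$.
\end{theorem}

\begin{proof}
By (\ref{norms}), there is $c>0$ with $\|u_X\|\le c$ and $\|R^ju_Y\|\le c$ for all $u\in K$ and $j\in\mathbb{Z}$. Put $E^+=E+X(c)$ and $U^+=U+Y(c)$. For $u\in K$ and either sign,
$$\chi_E(v_X)\,\phi_U(R^jv_Y)\le\chi_{E^+}(v_X\pm u_X)\,\phi_{U^+}\big(R^j(v_Y\pm u_Y)\big).$$
Integration gives
\begin{equation}\label{smooth}
\begin{aligned}
J_j(\mu_k;E,U)&\le J_j(\mu_k*\sigma;E^+,U^+),\\
J_j(\mu_k*\sigma;E,U)&\le J_j(\mu;E^+,U^+).
\end{aligned}
\end{equation}
Next, $\phi_{\rho^kU}(\rho^ky)=\rho^{kp}\phi_U(y)$ and $m\rho^p=\Delta\rho^s$. So (\ref{inv}) yields
\begin{equation}\label{scale}
J_{j-k}(\mu_k*\sigma;B^kE,\rho^kU)=\Delta^k\rho^{ks}J_j(\sigma;E,U).
\end{equation}
The same substitution multiplies $|E|(\diam U)^s$ by $\Delta^k\rho^{ks}$.

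Suppose that $\Theta<\infty$. By (\ref{scale}), inequality (\ref{Thineq}) holds with $\mu_k*\sigma$ in place of $\sigma$. Use the first line of (\ref{smooth}) and let $k\to\infty$. For every cube $I$ of side $N$ we get
\begin{equation}\label{mubound}
J_j(\mu;I,U)\le\Theta\,(N+2c)^p(\diam U+2c)^s .
\end{equation}
Thus $\EB(\mu)\le\Theta$.

Conversely, let $\lambda>\EB(\mu)$ be finite. Choose $r$ so that the supremum in Definition \ref{def} is less than $\lambda$, and fix $E,U,j$ as in (\ref{Theta}). In a grid of side $r$, the cubes that meet $(B^kE)^+$ lie in $B^kE+X(c')$, where $c'=c+r\sqrt p$. For large $k$ we have $\diam(\rho^kU)\ge r$. Summing over those cubes and using (\ref{scale}) and (\ref{smooth}), we obtain
$$\Delta^k\rho^{ks}J_j(\sigma;E,U)\le\lambda\,\Delta^k\,\big|E+B^{-k}X(c')\big|\,(\rho^k\diam U+2c)^s .$$
Since $E$ is compact, $|E+B^{-k}X(c')|\to|E|$. Dividing by $\Delta^k\rho^{ks}$ and letting $k\to\infty$ gives $\Theta\le\lambda$.
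\end{proof}

\begin{lemma}\label{conseq}
Suppose that $\Theta<\infty$.
\begin{enumerate}[(a)]
\item For every ball $Q\subset Y$ of radius $r$ and every Borel function $g\ge0$ on $X$,
$$\int g(v_X)\chi_Q(v_Y)\,d\sigma(v)\le Cr^t\int_Xg(x)\,dx .$$
In particular, the image of $\sigma$ on $X$ has a bounded, compactly supported density $h$.
\item $P_*\mu$ is translation-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Q$ closed. The set $U=X(r)+Q$ has diameter at most $4r$, and $\phi_U=|X(1)|\,r^p\chi_Q$. So (\ref{Thineq}) with $j=0$ gives (a) for characteristic functions, hence for all $g$. Part (b) is (\ref{mubound}) for this $U$, with $r=N=1$ and $j=0$.
\end{proof}

\section{The Euclidean Hausdorff measure of self-affine sets}

We shall prove that $D_c^s(\sigma,z)=\Theta$ for $\sigma$-almost every $z$. The lower bound needs no information about overlaps.

\begin{proposition}\label{lower}
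$D_c^s(\sigma,z)\ge\Theta$ for $\sigma$-a.e.\ $z$, whether or not $\Theta$ is finite.
\end{proposition}

\begin{proof}
Let $0<\lambda<\Theta$. There are $E,U,j$ as in (\ref{Theta}) and $\eps>0$ such that, with $E'=E+X(\eps)$ and $\delta=\diam U+3\eps$,
$$\gamma:=J_j(\sigma;E,U)-\lambda|E'|\delta^s>0 .$$
Put $W=U+Y(\eps)$. Let $\mathcal{K}$ be the set of $k\ge1$ for which
$$\sup_{v\in K}\|(R^{-k}-R^j)v_Y\|\le\eps,\qquad S^kW_X\subset X(\eps),\qquad \diam(B^{-k}K_Z)\le\eps\rho^{-k}.$$
This set is infinite, by (\ref{norms}) and the remark following it. For $k\in\mathcal{K}$ and $u\in X$, define
$$W_{k,u}=u+\rho^{-k}B^kW,\qquad q_k(u)=P_*\sigma(W_{k,u}).$$
We have $Pv\in W_{k,u}$ exactly when $S^{-k}(v_X-u)+R^{-k}v_Y\in W$. Therefore
\begin{equation}\label{fibre}
|\{u\in X:Pv\in W_{k,u}\}|=\lvert\det S\rvert^k\phi_W(R^{-k}v_Y).
\end{equation}
If $v\in K$ and $v_X\in E$, then the set on the left lies in $E'$, and $\phi_W(R^{-k}v_Y)\ge\phi_U(R^jv_Y)$. By Fubini's theorem,
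$$\int_{E'}q_k(u)\,du\ge\lvert\det S\rvert^kJ_j(\sigma;E,U).$$
Let $E_k=\{u\in E':q_k(u)\ge\lambda\delta^s\lvert\det S\rvert^k\}$ and $G_k=\bigcup_{u\in E_k}W_{k,u}$. Both sets are compact, because $q_k$ is upper semicontinuous. The definition of $\gamma$ and a second use of (\ref{fibre}) give
$$\gamma\lvert\det S\rvert^k\le\int_{E_k}q_k(u)\,du\le\lvert\det S\rvert^k\,(\sup\phi_W)\,P_*\sigma(G_k).$$
So $P_*\sigma(G_k)\ge\gamma/\sup\phi_W$ for all $k\in\mathcal{K}$. The event
$$\{\omega:\ P\Pi(T^k\omega)\in G_k\text{ for infinitely many }k\in\mathcal{K}\}$$
thus has positive probability. It is a tail event, so it has probability one by Kolmogorov's zero-one law.

Take such an $\omega$ and such a $k$, and choose $u\in E_k$ with $P\Pi(T^k\omega)\in W_{k,u}$. The compact set $U_k=f_{\omega|k}(W_{k,u}+K_Z)$ contains $\Pi(\omega)$. It is a translate of $\rho^{-k}W+B^{-k}K_Z$, so $0<\diam U_k\le\rho^{-k}\delta$. By (\ref{inv}) and (\ref{det}),
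$$\sigma(U_k)\ge m^{-k}q_k(u)\ge\lambda\delta^s\rho^{-ks}\ge\lambda(\diam U_k)^s .$$
Hence $D_c^s(\sigma,\cdot)\ge\lambda$ almost everywhere. Let $\lambda$ increase to $\Theta$ along a sequence.
\end{proof}

The upper bound requires two lemmas. The first says that $K$ is asymptotically parallel to $V$ near a typical point. The choice of a word with the most neighbours is borrowed from Schief \cite{S}; it is also used in \cite{FGQ}.

\begin{lemma}\label{flat}
Suppose that $\Theta<\infty$. Then, for $\sigma$-a.e.\ $z$,
$$\lim_{k\to\infty}\rho^k\sup\{\|v_Z-z_Z\|:\ v\in K,\ \|v-z\|\le\rho^{-k}\}=0 .$$
\end{lemma}

\begin{proof}
Choose a norm $\|\cdot\|_*$ on $V$ for which $B^{-1}$ is a strict contraction. For a large constant $c_0$ and $w\in\D^k$, put
$$\mathcal{N}(w)=\{w'\in\D^k:\ \|P(d_{w'}-d_w)\|_*\le c_0\}.$$
If $c_0$ is large enough, the following statements hold.
\begin{enumerate}[(1)]
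\item If $v\in f_{w'}(K)$, $z\in f_w(K)$ and $\|v-z\|\le\rho^{-k}$, where $w,w'\in\D^k$, then $w'\in\mathcal{N}(w)$. Indeed, $P(d_{w'}-d_w)\in B^kP(v-z)+P(K-K)$ and $\|B^k|_V\|\le C\rho^k$.
\item If $a,a'\in\D$ and $w'a'\in\mathcal{N}(wa)$, then $w'\in\mathcal{N}(w)$. This follows from $d_{w'}-d_w=B^{-1}\big(d_{w'a'}-d_{wa}-(a'-a)\big)$.
\item $u\mathcal{N}(w)\subset\mathcal{N}(uw)$ for every word $u$, since $d_{uw'}-d_{uw}=d_{w'}-d_w$.
\end{enumerate}
By Lemma \ref{conseq}(b), the cardinality of $\mathcal{N}(w)$ is bounded. Let $w^*$ be a non-empty word for which it is largest, and let $l$ be the length of $w^*$. By (3) and maximality, $\mathcal{N}(uw^*)=u\mathcal{N}(w^*)$ for every $u$. By (2), every member of $\mathcal{N}(uw^*u')$ then begins with $u$, for all words $u,u'$.

The probability that $w^*$ does not occur within the last $\lfloor\sqrt k\rfloor$ letters of $\omega|k$ is at most $(1-m^{-l})^{\lfloor\sqrt k/l\rfloor}$, which is summable in $k$. So, for almost every $\omega$ and all large $k$, we can write $\omega|k=uw^*u'$ with $u$ of length at least $k-\sqrt k$.

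Let $z=\Pi(\omega)$. By (1), every $v\in K$ with $\|v-z\|\le\rho^{-k}$ belongs to $f_u(K)$, and so does $z$. Now (\ref{norms}) gives $\rho^k\|v_Z-z_Z\|\le C\theta^{k-\sqrt k}\rho^{\sqrt k}$, which tends to $0$.
\end{proof}

For $z\in\R^n$ and $k\ge1$, define the blow-up $\tau_{z,k}$, a measure on $V$, by
$$\int g\,d\tau_{z,k}=\rho^{ks}\int g\big(\rho^kP(v-z)\big)\,d\sigma(v).$$
For functions $a$ on $X$ and $b$ on $Y$, write $(a\otimes b)(v)=a(v_X)b(v_Y)$.

\begin{lemma}\label{square}
Suppose that $\Theta<\infty$. Let $a\in C_c^\infty(X)$ with $\int_Xa=0$, and let $b\in C_c^\infty(Y)$. Then
$$\sum_{k\ge1}\int\Big|\int a\otimes b\,d\tau_{z,k}\Big|^2d\sigma(z)<\infty .$$
In particular, $\int a\otimes b\,d\tau_{z,k}\to0$ as $k\to\infty$, for $\sigma$-a.e.\ $z$.
\end{lemma}

\begin{proof}
If $p=0$, then $a=0$, so assume that $p\ge1$. Constants may depend on $a$ and $b$. Put $a_k(x)=\lvert\det S\rvert^{-k}a(S^{-k}x)$, $b_k(y)=b(R^{-k}y)$ and
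$$\Psi_k(u)=\int a_k(v_X-u_X)\,b_k(v_Y-u_Y)\,d\sigma(v),\qquad u\in\R^n .$$
Since $f_w(v)-z=B^{-k}(v-f_w^{-1}z)$, it follows from (\ref{inv}) and (\ref{det}) that
\begin{equation}\label{sum}
\int a\otimes b\,d\tau_{z,k}=\sum_{w\in\D^k}\Psi_k(B^kz-d_w).
\end{equation}
By (\ref{norms}), there is a compact set $\Omega\subset V$, independent of $k$, such that $\Psi_k(u)=0$ unless $Pu\in\Omega$. By Lemma \ref{conseq}(b), at most $C$ terms in (\ref{sum}) are non-zero.

We first find functions $g_k\ge0$ on $X$ with
\begin{equation}\label{gk}
|\Psi_k(u)|\le g_k(u_X),\qquad \sum_k\|g_k\|_2^2<\infty .
\end{equation}
Because the powers of $R$ and $R^{-1}$ are bounded, we have $|\widehat{b_k}|\le\beta$ for all $k$, where $\beta(\xi)=C(1+\|\xi\|)^{-n-1}$ is integrable on $Y$. Put
$$H_k(x,\xi)=\int a_k(v_X-x)\,e^{2\pi i\langle\xi,v_Y\rangle}d\sigma(v),\qquad g_k(x)=\int_Y\beta(\xi)|H_k(x,\xi)|\,d\xi .$$
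Fourier inversion applied to $b_k$ gives the first part of (\ref{gk}).

The image on $X$ of the complex measure $e^{2\pi i\langle\xi,v_Y\rangle}d\sigma(v)$ has a density $h_\xi$ with $|h_\xi|\le h$, where $h\in L^2(X)$ is the function in Lemma \ref{conseq}(a). Thus $H_k(\cdot,\xi)$ is the convolution of $h_\xi$ with $a_k(-\,\cdot)$.

Choose a norm on $X$ in which the adjoint $S^*$ has norm $\theta_1<1$. For $\zeta\ne0$, let $r_k$ be the norm of $(S^*)^k\zeta$, so that $r_{k+1}\le\theta_1r_k$. Since $\widehat a$ is a Schwartz function vanishing at $0$,
$$\sum_k|\widehat{a_k}(\zeta)|^2=\sum_k|\widehat a((S^*)^k\zeta)|^2\le C\sum_k\min(r_k,r_k^{-1})^2\le\frac{2C}{1-\theta_1^2}.$$
Plancherel's theorem now gives $\sum_k\|H_k(\cdot,\xi)\|_2^2\le C\|h\|_2^2$ for all $\xi$. By the Cauchy--Schwarz inequality, $\sum_k\|g_k\|_2^2\le C\|\beta\|_1^2\|h\|_2^2$. This proves (\ref{gk}).

Fix $w\in\D^k$. The term $\Psi_k(B^kz-d_w)$ vanishes unless $z_Y$ lies in a certain ball of radius $C\rho^{-k}$. By Lemma \ref{conseq}(a),
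\begin{align*}
\int|\Psi_k(B^kz-d_w)|^2d\sigma(z)&\le C\rho^{-kt}\int_Xg_k\big(B^kx-(d_w)_X\big)^2dx\\
&=C\rho^{-kt}\Delta^{-k}\|g_k\|_2^2=Cm^{-k}\|g_k\|_2^2 .
\end{align*}
The sum (\ref{sum}) has $m^k$ terms, of which at most $C$ are non-zero at any $z$. Its square therefore has $\sigma$-integral at most $C\|g_k\|_2^2$, and (\ref{gk}) completes the proof.
\end{proof}

\begin{proposition}\label{upper}
$D_c^s(\sigma,z)\le\Theta$ for $\sigma$-a.e.\ $z$.
\end{proposition}

\begin{proof}
We may assume that $\Theta<\infty$. Fix $a_0\in C_c^\infty(X)$ with $a_0\ge0$ and $\int a_0=1$. Apply (\ref{Thineq}), with $j=0$, to the sets $z_X+\rho^{-k}E$ and $z_Y+\rho^{-k}U$. This gives $J_0(\tau_{z,k};E,U)\le\Theta|E|(\diam U)^s$. It follows that the measures $\tau_{z,k}$ are uniformly bounded on each compact set. Integrating over the level sets of $a_0$, we also get
\begin{equation}\label{taubound}
\int a_0\otimes\phi_U\,d\tau_{z,k}\le\Theta(\diam U)^s
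\end{equation}
for every compact convex $U\subset V$ of positive diameter.

Choose countable families in $C_c^\infty(X)$ and $C_c^\infty(Y)$ such that each compactly supported continuous function is a uniform limit of members supported in a common compact set. Fix a point $z$ at which Lemma \ref{flat} holds, and at which the conclusion of Lemma \ref{square} holds for $a-(\int a)a_0$ and $b$, whenever $a$ and $b$ are in these families. Almost every $z$ has these properties.

If $\tau$ is a vague limit of $\tau_{z,k}$ along some sequence $k\to\infty$, then
$$\int a\otimes b\,d\tau=\Big(\int_Xa\Big)\int a_0\otimes b\,d\tau\qquad\text{for all }a\in C_c(X),\ b\in C_c(Y).$$
So $\tau$ is the product of Lebesgue measure on $X$ with a measure on $Y$. For $g\in C_c(V)$ we therefore have
\begin{equation}\label{product}
\int g\,d\tau=\int a_0\otimes\psi\,d\tau,\qquad\text{where }\psi(y)=\int_Xg(x+y)\,dx .
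\end{equation}

Take compact sets $U_i\ni z$ with $0<\diam U_i\to0$ and $\sigma(U_i)/(\diam U_i)^s\to D_c^s(\sigma,z)$. Define $k_i$ by $\rho^{-k_i-1}<\diam U_i\le\rho^{-k_i}$. Let $W_i$ be the convex hull of $\rho^{k_i}P((U_i\cap K)-z)$. Then $0\in W_i$ and
$$\rho^{k_is}\sigma(U_i)\le\tau_{z,k_i}(W_i),\qquad \diam W_i\le\rho^{k_i}\diam U_i+o(1),$$
where the second inequality comes from Lemma \ref{flat}. Passing to a subsequence, we may assume that $\rho^{k_i}\diam U_i\to\delta\in[\rho^{-1},1]$ and that $\tau_{z,k_i}\to\tau$ vaguely. By Blaschke's selection theorem, we may also assume that $W_i$ converges in the Hausdorff metric to a compact convex set $W$. Then $\diam W\le\delta$.

Given $\eps>0$, choose a continuous $g$ with $\chi_{W+V(\eps)}\le g\le\chi_{W+V(2\eps)}$. The function $\psi$ in (\ref{product}) is continuous, and $\psi\le\phi_{W+V(2\eps)}$. Since $W_i\subset W+V(\eps)$ for large $i$, (\ref{product}) and (\ref{taubound}) give
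$$\delta^sD_c^s(\sigma,z)\le\int g\,d\tau=\lim_{i\to\infty}\int a_0\otimes\psi\,d\tau_{z,k_i}\le\Theta(\delta+4\eps)^s .$$
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lower} and \ref{upper}, $D_c^s(\sigma,z)=\Theta$ almost everywhere. Apply Lemma \ref{dens}(b) with $\lambda\uparrow\Theta$ and, if $\Theta<\infty$, Lemma \ref{dens}(a) with $\lambda\downarrow\Theta$. This gives $\Hs(K\cap E)=\Theta^{-1}\sigma(E)$. Finally, $\Theta=\EB(\mu)$ by Theorem \ref{equal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Theorem \ref{main} shows that (i) and (ii) are equivalent. Theorem \ref{equal} and Lemma \ref{conseq} show that (ii) implies (iii). The mass distribution principle shows that (iv) implies (i).

Assume (iii). It suffices to prove (iv) for compact $U$ with $\rho^{-k-1}<\diam U\le\rho^{-k}$, $k\ge0$. By (\ref{inv}),
$$\sigma(U)=m^{-k}\sum_{w\in\D^k}\sigma(B^kU-d_w).$$
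A term vanishes unless $Pd_w\in P(B^kU-K)$, and this set has diameter at most $C$. So at most $C$ terms are non-zero. By the bound on the projected density, each is at most $C|B^kU_X|\le C\Delta^k\rho^{-kp}$. By (\ref{det}), $\sigma(U)\le C\rho^{-ks}$, which proves (iv).
\end{proof}

Although the projection $P$ may be oblique, it leaves the measure of $K$ unchanged.

\begin{corollary}
Under the hypothesis of Theorem \ref{main}, $\Hs(K)=\Hs(PK)$. If $s$ is an integer and $\rho_s<\rho_{s+1}$, then $\Hs(K)=(c_sD^+(P_*\mu))^{-1}$, the Beurling density being computed in $X$.
\end{corollary}

\begin{proof}
If $P$ is one-to-one on $\D$, then $PK$ is the attractor of $(B|_V,P\D)$. This pair has the same $s$, $X$ and $Y$, and its counting measure is $P_*\mu$. Theorem \ref{main} gives the same value for both pairs.

If $P$ is not one-to-one on $\D$, then $P_*\mu_k$ has an atom of mass at least $2^k$. Theorem \ref{crit} gives $\Hs(K)=0$, and so $\Hs(PK)=0$ because $P$ is Lipschitz.

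In the last statement $Y=\{0\}$, so $J_j(\mu;I,U)=P_*\mu(I)\,|U|$. The isodiametric inequality finishes the proof.
\end{proof}

The next example shows that the hypothesis on $B|_Y$ is needed.

\begin{example}\label{jordan}
\normalfont
Let $B=\left(\begin{smallmatrix}3&1\\0&3\end{smallmatrix}\right)$ and $\D=\{(0,0),(0,1)\}$. Then $\rho=3$, $s=\log_32$ and $Y=\R^2$. For $w\in\D^k$ we have $R^{-k}d_w=3^kf_w(0)\in3^kK$. Taking $j=-k$ and $U$ the convex hull of $3^kK$ shows that $\EB(\mu)\ge(\diam K)^{-s}>0$.

Suppose that two sequences first differ in position $k+1$. The corresponding points of $K$ differ by
$$B^{-k}(x,y)=3^{-k}(x-ky/3,\ y),\qquad\text{for some }|x|\le\tfrac14,\ |y|\ge\tfrac16 .$$
Their distance is thus at least $C^{-1}(k+1)3^{-k}$. If a compact set $U$ contains two or more points of $K$, let $k$ be the length of the longest prefix common to all sequences in $\Pi^{-1}(U)$. Then
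$$\sigma(U)\le2^{-k}\le C(k+1)^{-s}(\diam U)^s,$$
and $k\to\infty$ as $\diam U\to0$. By the mass distribution principle, $\Hs(K)=\infty\ne(\EB(\mu))^{-1}$.
\end{example}

\section{The Hausdorff measure of a class of carpets}

We finish with a family for which both $X$ and $Y$ are non-trivial and the supremum can be located. Let $M\ge2$ be an integer. Let $N>M$ and $d>0$ be real, and let $b_0=0$ and $b_1,\dots,b_{M-1}\in\R$. Consider
\begin{equation}\label{carpet}
B=\begin{pmatrix}M&0\\0&N\end{pmatrix},\qquad \D=\bigcup_{i=0}^{M-1}\{(i,b_i),\ (i,b_i+d)\}.
\end{equation}
Here $X$ and $Y$ are the coordinate axes, $\rho=N$, $R=1$, $t=\log_N2$ and $s=1+t$. Up to translation, the family contains every Bedford--McMullen carpet on an $M\times N$ grid with two cells in each column, at the same distance in all columns. When all the $b_i$ vanish, $K$ is the product of $[0,1]$ with a Cantor set.

Let $\kappa$ be the distribution of $(N-1)\sum_{k\ge1}\epsilon_kN^{-k}$, where the $\epsilon_k$ are independent and equal to $\pm\frac12$ with equal probability. This is the symmetric Cantor measure of ratio $1/N$ on $[-\frac12,\frac12]$. Put
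$$\Lambda=\max_{\delta\ge1}\ \delta^{-s}\int\sqrt{\delta^2-4y^2}\,d\kappa(y).$$

\begin{lemma}\label{disc}
If $N\ge8$, then the supremum of $(\diam U)^{-s}\int\phi_U\,d\kappa$ over the compact convex sets $U\subset\R^2$ of positive diameter equals $\Lambda$.
\end{lemma}

\begin{proof}
The value $\Lambda$ is attained by a disc centred at the origin. Since $t\le\frac13$, the choice $\delta=2$ gives $\Lambda\ge2^{-1/3}\sqrt3/2>0.68$.

Let $U$ satisfy $\int\phi_U\,d\kappa>0$. Then $U_Y\cap\operatorname{supp}\kappa$ has more than one point, so there is a smallest interval of the Cantor construction containing it. Let $N^{-k}$ be the length of this interval. Apply to $U$ a homothety of ratio $N^k$ that carries the interval to $[-\frac12,\frac12]$. This multiplies both $\int\phi_U\,d\kappa$ and $(\diam U)^s$ by $N^{ks}$. We may therefore assume that $U_Y$ meets both halves of the Cantor set. Then $\delta:=\diam U\ge1-2/N\ge\frac34$.

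Suppose that the sections of $U$ at heights $y$ and $-y$ are non-empty intervals $[\alpha_1,\beta_1]$ and $[\alpha_2,\beta_2]$. Then
$$\phi_U(y)+\phi_U(-y)=(\beta_1-\alpha_2)+(\beta_2-\alpha_1)\le2\sqrt{\delta^2-4y^2}.$$
If one of the sections is empty, the sum is at most $\delta$. By the symmetry of $\kappa$,
$$\delta^{-s}\int\phi_U\,d\kappa\le\delta^{-t}\Phi(\delta),\qquad
\Phi(\delta)=\int\max\Big\{\tfrac12,\ \sqrt{(1-4y^2/\delta^2)_+}\Big\}\,d\kappa(y).$$
The function $\Phi$ is non-decreasing. We distinguish three ranges of $\delta$.

\noindent{\bf Case 1:} $\delta\ge2/\sqrt3$. The square root is at least $\frac12$ on $\operatorname{supp}\kappa$, so $\delta^{-t}\Phi(\delta)\le\Lambda$ by the definition of $\Lambda$.

\noindent{\bf Case 2:} $1\le\delta\le2/\sqrt3$. We have $\int|y|\,d\kappa=(N-1)/(2N)\ge\frac7{16}$. By Jensen's inequality,
$$\delta^{-t}\Phi(\delta)\le\Phi(2/\sqrt3)=\int\sqrt{1-3y^2}\,d\kappa\le\frac{\sqrt{109}}{16}<0.66 .$$

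\noindent{\bf Case 3:} $\frac34\le\delta\le1$. We have $2|y|\ge\frac34$ on $\operatorname{supp}\kappa$. On the event $\epsilon_1=\epsilon_2$, which has probability $\frac12$, we have $2|y|\ge1-2N^{-2}>\sqrt3/2$. Hence
$$\delta^{-t}\Phi(\delta)\le\Big(\frac43\Big)^{1/3}\Phi(1)\le\Big(\frac43\Big)^{1/3}\Big(\frac14+\frac{\sqrt7}8\Big)<0.65 .$$
In each case the ratio is at most $\Lambda$.
\end{proof}

\begin{proposition}
Let $K$ be the self-affine set of the pair (\ref{carpet}), with $N\ge8$, and let $s=1+\log_N2$. Then
$$\Hs(K)=\Big(\frac d{N-1}\Big)^{s-1}\ \min_{\delta\ge1}\ \frac{\delta^{s}}{\int\sqrt{\delta^2-4y^2}\,d\kappa(y)} .$$
\end{proposition}

\begin{proof}
Put $\ell=d/(N-1)$. For $x=\sum_ki_kM^{-k}\in[0,1]$, put $b(x)=\sum_kb_{i_k}N^{-k}$; this is well defined outside a countable set. The measure $\sigma$ is the distribution of $(x,\ b(x)+\ell(y+\frac12))$, where $x$ is uniform on $[0,1]$ and $y$ is independent of $x$ with distribution $\kappa$. Thus
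$$J_j(\sigma;E,U)=\int_{E\cap[0,1]}\int\phi_U\big(b(x)+\ell(y+\tfrac12)\big)\,d\kappa(y)\,dx .$$
By Lemma \ref{disc}, after a translation and a dilation, the inner integral is at most $\ell^{-t}\Lambda(\diam U)^s$. Hence $\Theta\le\ell^{-t}\Lambda$.

For the converse, let $U$ be a disc with $\int\phi_U(\ell(y+\frac12))\,d\kappa(y)=\ell^{-t}\Lambda(\diam U)^s$, and let $\eps>0$. Since $b_0=0$, we have $|b(x)|\le\eps$ almost everywhere on $E=[0,M^{-k}]$ when $k$ is large. Then
$$\ell^{-t}\Lambda\,|E|\,(\diam U)^s\le J_0(\sigma;E,U+Y(\eps))\le\Theta\,|E|\,(\diam U+2\eps)^s .$$
Letting $\eps\to0$, we find that $\Theta=\ell^{-t}\Lambda$. The result now follows from Theorems \ref{main} and \ref{equal}.
\end{proof}

In particular, the Hausdorff measure of these carpets depends neither on the number $M$ of columns nor on the heights $b_i$.

\end{document}
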